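\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Dyn}{Dyn}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Pathologies of Du Val del Pezzo surfaces]{A short proof of the Kawakami--Nagaoka theorems on Du Val del Pezzo surfaces in positive characteristic}
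\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three main theorems of Kawakami and Nagaoka on Du Val del Pezzo surfaces in positive characteristic. These theorems determine the surfaces with no smooth anti-canonical member, those with no log lifting to the Witt vectors, those with no complex counterpart, and those on which Kodaira vanishing fails for a $\Z$-divisor. We obtain the first list from the normal form of a Frobenius-semilinear map and the roots of an additive polynomial, the next two from the torsion of the class group, and the last from covering radii of root lattices. No classification of genus one fibrations or of complex del Pezzo surfaces is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Du Val del Pezzo surface} is a normal projective surface $X$ with at most rational double points such that $-K_X$ is ample. Its \emph{degree} is $K_X^2$, and its \emph{Dynkin type} $\Dyn(X)$ is the sum of the types of its singular points.

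In small characteristic these surfaces can behave very differently from complex ones. The basic example is the surface of type $7A_1$ in characteristic two found by Keel--M\textsuperscript{c}Kernan \cite{KM}. Its type does not occur over $\C$, and Cascini--Tanaka \cite{CT18,CT19} showed that both Bertini's theorem and Kodaira vanishing fail on it. Kawakami--Nagaoka \cite{KN} found all the surfaces with such behavior and compared them with the surfaces which do not lift. Their conditions are the following.

\begin{defn}
Let $k$ be an algebraically closed field of characteristic $p>0$, $X$ a Du Val del Pezzo surface over $k$, and $Y\to X$ the minimal resolution, with exceptional curves $E_i$. We call $X$ \emph{log liftable} if $Y$ and the $E_i$ are the closed fibers of a smooth projective scheme over the Witt ring $W(k)$ and of the components of a relative simple normal crossing divisor on it. We consider four conditions on $X$.
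\begin{itemize}
\item (NB): no member of $|-K_X|$ is smooth.
\item (NL): $X$ is not log liftable.
\item (ND): no complex Du Val del Pezzo surface has the Dynkin type, the Picard rank, and the degree of $X$.
\item (NK): some ample $\Z$-divisor $A$ has $H^1(X,\sO_X(-A))\neq0$.
\end{itemize}
\end{defn}

The purpose of this paper is to give a simpler proof of the three main results of \cite{KN}. In all three, $X$ and $k$ are as above. The first one compares the conditions.

\begin{thm}[{\cite[Theorem 1.3]{KN}}]\label{A}
The following implications hold.
\begin{enumerate}
\item \textup{(NL)} $\Rightarrow$ \textup{(NB)}.
\item \textup{(ND)} $\Rightarrow$ \textup{(NL)}.
\item \textup{(NK)} $\Rightarrow$ \textup{(NL)}.
\end{enumerate}
\end{thm}

The second one is a classification under the weakest condition. Let $\sD_n\subset\PP^n_k$ be the open set of points which lie on no $\FF_2$-rational hyperplane.

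\begin{thm}[{\cite[Theorem 1.4]{KN}}]\label{B}
The surfaces satisfying \textup{(NB)} are exactly those in Table \ref{tab}. For such an $X$, the following hold.
\begin{enumerate}
\item We have $p\in\{2,3\}$, $K_X^2\leq2$, and $\rho(X)=1$.
\item If $K_X^2=2$, then $p=2$ and the anti-canonical morphism $X\to\PP^2_k$ is purely inseparable, hence a homeomorphism.
\item The isomorphism classes of type $8A_1$ are in bijection with the closed points of $\sD_2/\PGL(3,\FF_2)$. Those of type $4A_1+D_4$, and those of type $2D_4$, are in bijection with the closed points of $\sD_1/\PGL(2,\FF_2)$. Every other row of the table is a single isomorphism class.
\end{enumerate}
\end{thm}

\begin{table}[htbp]
\caption{Here $f_c=x^3+s^3tx+st(c_1x^2+c_2s^2t^2+c_3t^4)$. The coordinates are $[s:t:x:y]$ on $\PP(1,1,2,3)$ in degree one and $[x:y:z:w]$ on $\PP(1,1,1,2)$ in degree two.}\label{tab}
\renewcommand{\arraystretch}{1.15}
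\begin{tabular}{|c|c|c|l|}\hline
$p$&$K_X^2$&$\Dyn(X)$&Equation\\ \hline\hline
$3$&$1$&$4A_2$&$y^2=x^3+s^4t^2+s^2t^4$\\
&&$A_2+E_6$&$y^2=x^3+s^4t^2$\\
&&$E_8$&$y^2=x^3+s^5t$\\ \hline
$2$&$2$&$7A_1$&$w^2=xyz(x+y+z)$\\
&&$3A_1+D_4$&$w^2=xyz(x+y)$\\
&&$A_1+D_6$&$w^2=x^2yz+xy^3$\\
&&$E_7$&$w^2=x^3z+xy^3$\\ \hline
$2$&$1$&$8A_1$&$y^2=f_c$, \ $c_3\neq0$\\
&&$4A_1+D_4$&$y^2=f_c$, \ $c_3=0$, $c_2\neq0$\\
&&$2A_1+D_6$&$y^2=f_c$, \ $c_3=c_2=0$, $c_1\neq0$\\
&&$A_1+E_7$&$y^2=f_c$, \ $c_3=c_2=c_1=0$\\ \cline{3-4}
&&$2D_4$&$y^2=\prod_{i=1}^3(x+\varepsilon_ist)$, \ $\varepsilon_i\in k$ distinct\\
&&$D_8$&$y^2=x^3+stx^2+t^4x$\\
&&$E_8$&$y^2=x^3+st^5$\\ \hline
\end{tabular}
\end{table}

The third one settles the remaining conditions.

\begin{thm}[{\cite[Theorem 1.7]{KN}}]\label{Cthm}
The following hold.
\begin{enumerate}
\item $X$ satisfies \textup{(NL)} if and only if $(p,\Dyn(X))$ is $(2,7A_1)$, $(2,8A_1)$, $(2,4A_1+D_4)$, or $(3,4A_2)$.
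\item $X$ satisfies \textup{(ND)} if and only if $(p,\Dyn(X))$ is one of the first three pairs.
\item $X$ satisfies \textup{(NK)} if and only if $(p,\Dyn(X))$ is one of the first two pairs.
\end{enumerate}
\end{thm}

\begin{rem}
The proof gives a uniform reason for (1). The surface $X$ is log liftable if and only if the $p$-torsion subgroup of $\Cl(X)$ has rank at most two when $p=2$, and at most one when $p$ is odd (Propositions \ref{sufficient} and \ref{necessary}).
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:pre} states the standard facts that we use, and Section \ref{sec:A} proves Theorem \ref{A} (1) and (2).

Sections \ref{sec:Dyn} and \ref{sec:isom} prove Theorem \ref{B}. Condition (NB) makes $X$ a purely inseparable cover of a weighted plane, so we have to classify one polynomial modulo $p$-th powers. If $p=3$ or $K_X^2=2$, such a polynomial amounts to a Frobenius-semilinear endomorphism of $k^2$ or $k^3$. In the main remaining family, the $A_1$-points form an $\FF_2$-subspace of $k$, and this accounts for the spaces $\sD_n$.

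Section \ref{sec:lift} proves Theorem \ref{Cthm} (1) and (2). An obstruction to lifting produces logarithmic one-forms, and hence $p$-torsion in $\Cl(X)$. In the other direction, a lifting embeds the torsion of $\Cl(X)$ in the rational points of an elliptic curve over $W(k)[1/p]$.

Section \ref{sec:KV} treats (NK). Unless the type is $7A_1$ or $8A_1$, a lattice estimate shows that every ample $\Z$-divisor is linearly equivalent to an effective one, and Ramanujam's argument then gives the vanishing.

\subsection{Related results}
The proof in \cite{KN} starts from Ito's classification of rational quasi-elliptic surfaces \cite{Ito1,Ito2} and studies the negative curves and the automorphisms of each surface. It lifts the surfaces satisfying (NB) case by case. It also uses the classifications of Furushima \cite{Fur}, Ye \cite{Ye}, Lang \cite{Lang} and Beauville \cite{Bea82}, the vanishing theorems of Hara \cite{Hara} and Kawakami \cite{Kaw}, and the example of \cite{CT19}. We use none of these, and no result of \cite{KN}. The automorphism groups computed there are not needed for our proof, and we do not recompute them.

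Several ideas below are borrowed. The proof of Proposition \ref{smoothlift} is essentially the one in \cite{KN}. The use of the generic fiber for (ND), and the idea that a lifting of type $4A_2$ would put a cube root of unity in $W(k)$, also come from that paper. Proposition \ref{fail} is a uniform version of the Riemann--Roch computations in \cite{CT18,CT19,KN}.

Weierstrass equations of rational quasi-elliptic surfaces go back to \cite{Ito1,Ito2}; see also \cite[Chapter 4]{CDL}. Equations for surfaces in Table \ref{tab} appear in \cite{KN2,Sta}, which rely on Ito's work and on \cite{KN}. Another construction of the types $7A_1$, $8A_1$ and $4A_1+D_4$ is in \cite{PP}. Studying an inseparable cover through the differential of its equation is standard; see for instance \cite{Shi}. Lemma \ref{tau} and the cyclic cover in Lemma \ref{inject} follow the method of codes of nodes \cite{Bea80}. Lemma \ref{ram} is Ramanujam's argument \cite{Ram}, and is a special case of a theorem of Enokizono \cite{Eno}. Xie \cite[Theorem 9]{Xie} obtained the estimate in Lemma \ref{eff} for complex surfaces of Picard rank one, using the list of their types.

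\subsection{Notation}
Unless stated otherwise, we work over $k$ and $X$ is a Du Val del Pezzo surface. We use the following notation.
\begin{itemize}
\item $d=K_X^2$, and $\rho(X)$ is the Picard rank.
\item $\pi\colon Y\to X$ is the minimal resolution, and $E=\sum_{i=1}^rE_i$ is its reduced exceptional divisor.
\item $R\subset\Pic(Y)$ is the lattice spanned by the $E_i$, so that $\Cl(X)=\Pic(Y)/R$.
\item $\tau_\ell=\dim_{\FF_\ell}\Cl(X)[\ell]$ for a prime $\ell$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Liftability of pairs}
We use the usual criterion of deformation theory: if $Y$ is smooth and projective, $E$ has simple normal crossings, and
\begin{equation}\label{criterion}
H^2(Y,T_Y(-\log E))=H^2(Y,\sO_Y)=0,
\end{equation}
then $(Y,E)$ lifts to $W(k)$. The first group contains the obstructions to lifting the pair from $W_n(k)$ to $W_{n+1}(k)$, and the second those to lifting an ample line bundle. Grothendieck's existence theorem then algebraizes the formal lifting. See \cite[Section 8]{EV} and \cite[Sections 8.4 and 8.5]{FGA}.

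\subsection{Du Val del Pezzo surfaces}
In this subsection the characteristic may be zero. The following facts are classical \cite{Dem,HW}.

\begin{lem}\label{basic}
The following hold.
\begin{enumerate}
\item $Y$ is rational, $K_Y=\pi^*K_X$, and $\Pic(Y)$ is unimodular of rank $10-d$. Up to sign, $R$ embeds in the lattice $E_8$. We have $\rho(X)=10-d-r$.
\item $h^0(X,-K_X)=d+1$, and $-K_X$ is very ample if $d\geq3$.
\item If $d=2$, the anti-canonical ring is the coordinate ring of a quartic
\[w^2+g(x,y,z)w=f(x,y,z)\quad\text{in }\PP(1,1,1,2).\]
If $d=1$, it is the coordinate ring of a sextic
\[y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6\quad\text{in }\PP(1,1,2,3),\]
where $a_i\in k[s,t]$ is a form of degree $i$.
\item On a smooth projective surface with nef and big anti-canonical divisor, contracting the curves of anti-canonical degree zero gives the minimal resolution of a Du Val del Pezzo surface.
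\end{enumerate}
\end{lem}

On any sextic as in (3), the point $s=t=0$ is a smooth point of the surface and of each curve in the pencil spanned by $s$ and $t$.

Since $\Pic(Y)$ is torsion free, the snake lemma gives
\begin{equation}\label{kernel}
\Cl(X)[\ell]\cong\ker\bigl(R\otimes\FF_\ell\to\Pic(Y)\otimes\FF_\ell\bigr).
\end{equation}

\begin{lem}\label{tau}
The following hold.
\begin{enumerate}
\item $\ell^{2\tau_\ell}$ divides the discriminant $\disc R$.
\item We have $\tau_2\geq3$ for the types $7A_1$, $8A_1$ and $4A_1+D_4$, $\tau_2\geq2$ for $2D_4$, and $\tau_3\geq2$ for $4A_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): The preimage of $\Cl(X)[\ell]$ in $\Pic(Y)$ is an integral lattice containing $R$ with index $\ell^{\tau_\ell}$.

(2): Let $N$ be the radical of the intersection form on $R\otimes\FF_\ell$, and put $e=\dim N$. The images of $N$ and $R\otimes\FF_\ell$ are orthogonal subspaces of the non-degenerate space $\Pic(Y)\otimes\FF_\ell$. Hence $(e-\tau_\ell)+(r-\tau_\ell)\leq9$. In the five cases, $(r,e)$ is $(7,7)$, $(8,8)$, $(8,6)$, $(8,4)$, and $(8,4)$.
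\end{proof}

\subsection{Du Val singularities}\label{sec:sing}
We recognize singularities by Artin's equations \cite[Section 3]{Art}. If $p=3$, then $z^2=x^3+y^n$ is of type $A_2$, $E_6$, $E_8$ for $n=2,4,5$. If $p=2$, then $z^2=f(x,y)$ is of type $D_{2n}$, $E_7$, $E_8$ for $f=x^2y+xy^n$, $x^3+xy^3$, $x^3+y^5$. It is of type $A_1$ over a critical point of $f$ with $f_{xy}\neq0$, because the tangent cone is then the cone over a smooth conic.

\begin{lem}\label{branches}
Let $p=2$. Suppose that $f\in k[[x,y]]$ is a product of three smooth branches, that the first two have intersection number $n-1$, and that the third is transversal to both. Then $z^2=f$ is of type $D_{2n}$.
\end{lem}

\begin{proof}
Taking the first and third branches as coordinates, we have $f=xy(ux+vy^{n-1})$ with units $u,v$. As $2n-1$ is odd, there is a unit $b$ with $b^{2n-1}=v^2/u$. For $a=v/b^n$ we get $f=(ax)^2(by)+(ax)(by)^n$.
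\end{proof}

\subsection{Semilinear maps}
An additive map $\varphi\colon k^n\to k^n$ is \emph{$p$-linear} if $\varphi(cv)=c^p\varphi(v)$ for $c\in k$.

\begin{lem}\label{fitting}
Let $\varphi$ be $p$-linear with $\dim\ker\varphi\leq1$. Then there are an integer $0\leq m\leq n$ and a basis $e_1,\dots,e_n$ such that
\[\varphi(e_i)=e_i\quad(i\leq m),\qquad\varphi(e_i)=e_{i+1}\quad(i>m),\]
where $e_{n+1}=0$. A $\varphi$-stable line is either $\ker\varphi$ or is spanned by a fixed vector, and any non-zero fixed vector can serve as $e_1$.
\end{lem}

\begin{proof}
For any $p$-linear map, $k^n$ is the direct sum of a subspace with a basis of fixed vectors and a stable subspace on which $\varphi$ is nilpotent \cite[\S14]{Mum}. Let $m$ be the dimension of the first. Since $\dim\ker\varphi^j\leq j$, the second, if non-zero, contains a vector $v$ with $\varphi^{n-m-1}(v)\neq0$, and $v,\varphi(v),\dots,\varphi^{n-m-1}(v)$ is a basis of it. If $\varphi(v)=cv$ with $c\neq0$, then a non-zero multiple of $v$ is fixed. Finally, the fixed vectors form the $\FF_p$-span of $e_1,\dots,e_m$.
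\end{proof}

\section{Proof of Theorem \ref{A} (1) and (2)}\label{sec:A}

We begin with the implication (NL) $\Rightarrow$ (NB). Put
\[\mathrm{Ob}(X)=H^0(Y,\Omega_Y(\log E)\otimes\sO_Y(K_Y)).\]
By Serre duality and \eqref{criterion}, $X$ is log liftable if $\mathrm{Ob}(X)=0$.

\begin{prop}\label{smoothlift}
If $|-K_X|$ has a smooth member, then $\mathrm{Ob}(X)=0$, and so $X$ is log liftable.
\end{prop}

\begin{proof}
A smooth member $C$ is a Cartier divisor, so it avoids the singular points, and we regard it as a curve on $Y$ disjoint from $E$. Since $\Omega_C\cong\sO_C$, the conormal sequence shows that $\Omega_Y(K_Y)|_C$ is an extension of $\sO_C(-C)$ by $\sO_C(-2C)$. Both have negative degree. Thus every element of $\mathrm{Ob}(X)$ vanishes along all smooth members, and their union is dense.
\end{proof}

Next we turn to (ND) $\Rightarrow$ (NL). Let $F=W(k)[1/p]$.

\begin{prop}\label{generic}
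Let $(\mathcal Y,\sum\mathcal E_i)$ be a lifting of $(Y,E)$, and let $(Y',\sum E_i')$ be its fiber over $\overline F$. Then the following hold.
\begin{enumerate}
\item Contracting the $E_i'$ gives a Du Val del Pezzo surface $X'$ with the Dynkin type, degree and Picard rank of $X$. In particular, $X$ does not satisfy \textup{(ND)}.
\item Every line bundle on $Y'$ is defined over $F$, and $\Cl(X')\cong\Cl(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Intersection numbers are constant in the family. So $K_{Y'}^2=d$, and the $E_i'$ are $(-2)$-curves with the same dual graph as the $E_i$. Choose rational numbers $b_i>0$ such that $-K_Y-\sum b_iE_i$ is ample. Ampleness is open, so $-K_{Y'}-\sum b_iE_i'$ is ample too. Hence $-K_{Y'}$ is positive on every curve other than the $E_i'$, and Lemma \ref{basic} (4) and (1) give $X'$. It descends to a countable algebraically closed subfield of $\overline F$, and such a field embeds in $\C$.

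(2): Since $H^1(\sO_Y)=H^2(\sO_Y)=0$, line bundles lift uniquely, that is, $\Pic(\mathcal Y)\cong\Pic(Y)$. The map $\Pic(\mathcal Y)\to\Pic(Y')$ preserves intersection numbers, and both lattices are unimodular of rank $10-d$. So it is an isomorphism, and it sends $\mathcal E_i$ to $E_i'$.
\end{proof}

These two propositions prove Theorem \ref{A} (1) and (2).

\section{Dynkin types}\label{sec:Dyn}

In this section we derive Table \ref{tab}. The first step is to see that (NB) forces inseparability.

\begin{prop}\label{insep}
If $X$ satisfies \textup{(NB)}, then it has one of the following forms.
\begin{enumerate}
\item $p=3$, $d=1$, and $y^2=x^3+f(s,t)$.
\item $p=2$, $d=2$, and $w^2=f(x,y,z)$.
\item $p=2$, $d=1$, and $y^2=f(s,t,x)=x^3+a_2x^2+a_4x+a_6$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{basic} (2) and Bertini's theorem give $d\leq2$. We use the equations of Lemma \ref{basic} (3).

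Let $d=2$, and suppose that the double cover $\Phi\colon X\to\PP^2$ is separable. Locally $X$ is a hypersurface in $\mathbb A^2\times\mathbb A^1$, so $d\Phi$ is non-zero at each smooth point $Q$ of $X$. Hence at most one line has a preimage singular at $Q$, and none has if $\Phi$ is \'etale at $Q$. The non-\'etale locus has dimension at most one and $X$ has finitely many singular points. So the lines with singular preimage form a family of dimension at most one, contrary to (NB). Thus $\Phi$ is inseparable, which means that $p=2$ and $g=0$.

Let $d=1$. Setting $s=1$, we view the equation as an affine curve over $k(t)$. It is regular because $X$ is normal, and it is not smooth by (NB). If $p\neq2$, complete the square to get $y^2=h(x)$. The cubic $h$ is square-free in $k(t)[x]$ by regularity, but it is not separable. So it has an irreducible factor which is a polynomial in $x^p$. This gives $p=3$ and $h=x^3+a_6$. If $p=2$, a non-smooth point satisfies $a_1x=a_3$ and $a_1y=x^2+a_4$. For $a_1\neq0$ this point would be $k(t)$-rational, whereas a regular rational point is smooth. Hence $a_1=0$, and then $a_3=0$.
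\end{proof}

In each case, adding a $p$-th power to $f$ or multiplying $f$ by a non-zero constant does not change the surface. The first two cases can be handled together.

\begin{prop}\label{semilinear}
In cases \textup{(1)} and \textup{(2)} of Proposition \ref{insep}, $X$ is given by one of the first seven equations of Table \ref{tab}. These equations have the singularities listed there.
\end{prop}

\begin{proof}
Modulo $p$-th powers, we can write
\[
f=\varphi_1st^2+\varphi_2s^2t\quad\text{in case (1)},\qquad
f=\varphi_1yz+\varphi_2zx+\varphi_3xy\quad\text{in case (2)},
\]
where the $\varphi_i$ are linear combinations of the $p$-th powers of the variables. They are the components of a $p$-linear endomorphism $\varphi$ of $k^n$, with $n=2$ and $n=3$ respectively. Write $v$ for the vector of variables. Differentiating, we find
\[
df=\det(v,\varphi(v))\det(v,dv)\quad\text{in case (1)},\qquad
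df=\det(v,\varphi(v),dv)\quad\text{in case (2)}.
\]
The singular points of $X$ correspond to the zeros $[v]\in\PP^{n-1}$ of $df$, that is, to the $\varphi$-stable lines. They are finite in number, so $\dim\ker\varphi\leq1$.

The formulas for $df$ remain valid in any basis up to a non-zero constant, and $df$ determines $f$ modulo $p$-th powers. We may therefore use the basis of Lemma \ref{fitting}. The possibilities are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
p&m&\varphi&f&\text{the point over }\ker\varphi=ke_n\\ \hline
3&2&(s^3,t^3)&s^4t^2+s^2t^4&\text{none}\\
3&1&(s^3,0)&s^4t^2&y^2=x^3+s^4\quad(E_6)\\
3&0&(0,s^3)&s^5t&y^2=x^3+s^5\quad(E_8)\\ \hline
2&3&(x^2,y^2,z^2)&xyz(x+y+z)&\text{none}\\
2&2&(x^2,y^2,0)&xyz(x+y)&w^2=x^2y+xy^2\quad(D_4)\\
2&1&(x^2,0,y^2)&x^2yz+xy^3&w^2=x^2y+xy^3\quad(D_6)\\
2&0&(0,x^2,y^2)&x^3z+xy^3&w^2=x^3+xy^3\quad(E_7)
\end{array}
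\]
There are $(p^m-1)/(p-1)$ other stable lines, and each of them can be taken to be $ke_1$. The local equation there is $y^2=x^3+t^2u(t)$ with $u(0)=1$ in case (1), and $w^2=yz+(\text{higher terms})$ in case (2). These points are of type $A_2$ and $A_1$ respectively.
\end{proof}

For the third case, we attach to $c=(c_1,c_2,c_3)\in k^3$ the additive polynomial
\[P_c(T)=T+c_1T^2+c_2T^4+c_3T^8.\]
It is separable, so its roots form an $\FF_2$-subspace $V\subset k$ with $|V|=\deg P_c$. Conversely, for a finite subgroup $V\subset k$ the polynomial $\prod_{\xi\in V}(T-\xi)$ is additive and separable. Hence $c\mapsto V$ is a bijection from $k^3$ onto the set of $\FF_2$-subspaces of $k$ of dimension at most three. We denote the surface $y^2=f_c$ of Table \ref{tab} by $X_V$.

\begin{prop}\label{additive}
In case \textup{(3)} of Proposition \ref{insep}, $X$ is given by one of the last seven equations of Table \ref{tab}. These equations have the singularities listed there. The singular points of $X_V$ in the chart $s=1$ are those with $(t,x)=(\xi^2,\xi)$ for $\xi\in V$.
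\end{prop}

\begin{proof}
We write $\equiv$ for congruence modulo squares. Every binary form of even degree is congruent to $st$ times a square. A linear change of $s,t$ turns $st$ into a form congruent to a non-zero multiple of $st$.

Write $a_4=b^2+st\,l^2$ with $l$ linear. After a linear change we may assume that $l=s$ or $l=0$. The substitution $x\mapsto x+b$ removes $b^2$ from $a_4$, and so
\[f\equiv x^3+st\,l^2x+st(\alpha x+q)^2\]
for some $\alpha\in k$ and some quadratic form $q(s,t)$.

\emph{Case $l=s$.} Here $f\equiv f_c+c_0s^5t$ for some $c$ and $c_0$. On the chart $s=1$, the substitution $(t,x)\mapsto(t+\mu^2,x+\mu)$ fixes $x^2+t$, so it adds $\mu t$ to $x^3+tx$ modulo squares. It thus leaves $c$ unchanged and replaces $c_0$ by $c_0+P_c(\mu)$. We can therefore make $c_0=0$, and then $X=X_V$.

On the same chart, we have
\[\partial_xf_c=x^2+t,\qquad\partial_tf_c=x+c_1x^2+c_2t^2+c_3t^4,\qquad\partial_x\partial_tf_c=1.\]
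So the singular points are given by $t=x^2$ and $P_c(x)=0$, and they are $|V|$ points of type $A_1$. On the chart $t=1$, we have
\[f_c=c_3s+(x^3+c_1sx^2+c_2s^3)+s^3x.\]
The only possible critical point with $s=0$ is the origin, and there are four possibilities.
\begin{itemize}
\item If $|V|=8$, then $c_3\neq0$ and the surface is smooth there.
\item If $|V|=4$, then $c_3=0\neq c_2$. The cubic part is prime to its $x$-derivative $x^2$, so $f_c$ has three transversal branches. Lemma \ref{branches} gives $D_4$.
\item If $|V|=2$, then $f_c=x(x^2+c_1sx+s^3)$ has the branches $x=0$, $x=s^2/c_1+\cdots$ and $x=c_1s+\cdots$. Lemma \ref{branches} gives $D_6$.
\item If $|V|=1$, then $f_c=x^3+s^3x$, which gives $E_7$.
\end{itemize}

\emph{Case $l=0$.} The singular points are given by $x=q=0$, so $q\neq0$. After a linear change, $q$ is a multiple of $st$ or of $t^2$.

If $q$ is a multiple of $st$, then $f$ is congruent to a cubic form in $x$ and $st$ which is prime to its $x$-derivative $x^2$. So $f\equiv\prod(x+\varepsilon_ist)$ with distinct $\varepsilon_i$. Any such product is a square-free binary cubic on each of the charts $s=1$ and $t=1$. By Euler's formula its only critical point is the origin, and Lemma \ref{branches} gives the type $2D_4$.

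If $q$ is a multiple of $t^2$, then $t=x=y=0$ is the only singular point. Rescaling $s$ and $t$, we may assume that $q=t^2$ and $\alpha\in\{0,1\}$. For $\alpha=0$ we get $x^3+st^5$, of type $E_8$. For $\alpha=1$, the substitution $x\mapsto x+t^2$ gives $f\equiv x(x^2+stx+t^4)$. On the chart $s=1$ its branches are $x=0$, $x=t^3+\cdots$ and $x=t+\cdots$, so the type is $D_8$.
\end{proof}

\section{Isomorphism classes}\label{sec:isom}

It remains to compare the members of the two families in Table \ref{tab} which contain parameters. In this comparison $p=2$. An isomorphism from $y^2=f$ to $y^2=f'$ induces one of anti-canonical rings. For degree reasons it sends $y$ to a multiple of $y$ plus a cubic in $s,t,x$, and it restricts to a graded automorphism $\sigma$ of $k[s,t,x]$. Thus $\sigma$ is linear on $s,t$, and
\begin{equation}\label{iso}
\sigma(x)=\lambda x+b(s,t),\qquad\sigma(f')=\nu f+(\text{a square})\qquad(\lambda,\nu\in k^*).
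\end{equation}

\begin{prop}\label{moduliV}
We have $X_V\cong X_{V'}$ if and only if $V'=\lambda V$ for some $\lambda\in k^*$. Hence the surfaces $X_V$ with $\dim V=m$ form one isomorphism class if $m\leq1$, and are classified by $\sD_{m-1}/\PGL(m,\FF_2)$ if $m=2,3$.
\end{prop}

\begin{proof}
Substituting $(t,x)\mapsto(\lambda^2t,\lambda x)$ in $f_c$ and dividing by $\lambda^3$ replaces $P_c(T)$ by $\lambda^{-1}P_c(\lambda T)$. Hence $X_V\cong X_{\lambda^{-1}V}$.

Conversely, take $\sigma$ as in \eqref{iso}. Comparing the coefficients of $x$, we get $\lambda\sigma(s^3t)\equiv\nu s^3t$ modulo squares. The left side is congruent to a non-zero multiple of $\sigma(s)^2st$, so $\sigma(s)$ is a multiple of $s$. The isomorphism therefore acts on $t/s$ by an affine map. By Proposition \ref{additive}, this map sends $\{\xi^2\mid\xi\in V\}$ onto $\{\xi^2\mid\xi\in V'\}$. Taking square roots, we obtain $V'=\alpha V+\beta$ with $\alpha\neq0$. Then $\beta\in V'$, and so $V'=\alpha V$.

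Finally, a point of $\sD_{m-1}$ is an $m$-tuple of $\FF_2$-independent elements of $k$ up to a common scalar. In other words, it is a subspace $V$ with an ordered basis, up to scaling. Forgetting the basis means dividing by $\mathrm{GL}(m,\FF_2)=\PGL(m,\FF_2)$.
\end{proof}

\begin{prop}\label{moduliD}
The surfaces of type $2D_4$ in Table \ref{tab} are classified by $\sD_1/\PGL(2,\FF_2)$.
\end{prop}

\begin{proof}
An isomorphism preserves the pair of singular points $[1:0:0:0]$ and $[0:1:0:0]$. So in \eqref{iso}, both $\sigma(st)$ and $b$ are multiples of $st$. No monomial $x^i(st)^{3-i}$ is a square, and hence $\sigma(f')=\nu f$. It follows that the sets $\{\varepsilon_i\}$ and $\{\varepsilon_i'\}$ differ by an affine transformation of $k$. Conversely, the substitutions $x\mapsto\lambda x+\beta st$ realize all affine transformations.

An ordered triple of distinct elements is affinely equivalent to a unique triple $(0,1,\varepsilon)$ with $\varepsilon\in\PP^1\setminus\{0,1,\infty\}=\sD_1$. Reordering acts through the group generated by $\varepsilon\mapsto1-\varepsilon$ and $\varepsilon\mapsto1/\varepsilon$, which is $\PGL(2,\FF_2)$.
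\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Section \ref{sec:Dyn}, a surface satisfying (NB) appears in Table \ref{tab}, and every hypersurface $X$ in the table has Du Val singularities of the stated type. Such an $X$ avoids the singular points of the ambient space, and $-K_X=\sO_X(1)$ by adjunction. So it is a Du Val del Pezzo surface of the stated degree.

Forgetting $x$, $w$ or $y$ in the three cases of Proposition \ref{insep} gives a finite purely inseparable morphism of degree $p$ onto $\PP(1,1,3)$, $\PP^2$ or $\PP(1,1,2)$. The Frobenius morphism of $X$ factors through it, so $\rho(X)=1$. Each anti-canonical member has arithmetic genus one and is purely inseparable over a copy of $\PP^1$, so it is not smooth. Thus $X$ satisfies (NB), and (1) and (2) hold. Propositions \ref{moduliV} and \ref{moduliD} give (3).
\end{proof}

\section{Log liftability}\label{sec:lift}

In this section we show that log liftability depends only on $p$ and $\tau_p$. We first interpret $\tau_p$ in terms of one-forms.

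\begin{lem}\label{dlog}
The space $H^0(Y,\Omega_Y(\log E))$ has dimension $\tau_p$, and it has a basis of forms $df/f$ with $f\in k(Y)^*$.
\end{lem}

\begin{proof}
Since $H^0(Y,\Omega_Y)=0$, a logarithmic form is determined by its residues $b_i\in k$ along the $E_i$. Restrict it to a smooth very ample curve $H$ transversal to $E$. The residue theorem gives $\sum b_i(E_i\cdot H)=0$ in $k$. Such curves generate the unimodular lattice $\Pic(Y)$, so $\sum b_iE_i=0$ in $\Pic(Y)\otimes k$. By \eqref{kernel}, the residues thus embed our space in $\Cl(X)[p]\otimes k$.

Conversely, let $b_i$ be integers such that $\sum b_iE_i$ is divisible by $p$ in $\Pic(Y)$. Then $\operatorname{div}f=\sum b_iE_i+pD$ for some $f$ and $D$, and $df/f$ is a section of $\Omega_Y(\log E)$ with residues $b_i$.
\end{proof}

\begin{prop}\label{sufficient}
If $\tau_p\leq1$, or if $p=2$ and $\tau_2=2$, then $X$ is log liftable.
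\end{prop}

\begin{proof}
Suppose that $\mathrm{Ob}(X)$ contains an element $\omega\neq0$. Multiplication by $\omega$ is an injection
\[H^0(Y,-K_Y)\hookrightarrow H^0(Y,\Omega_Y(\log E)),\]
so $\tau_p\geq d+1\geq2$. We are left with the case $p=\tau_2=2$. Then $d=1$, the injection is bijective, and there is a basis $s,t$ of $H^0(Y,-K_Y)$ with $s\omega=df_1/f_1$ and $t\omega=df_2/f_2$. For $u=t/s$ we have
\begin{equation}\label{ratio}
df_2/f_2=u\,df_1/f_1.
\end{equation}
The curve $C=\{s+t=0\}\subset X$ is integral, since it has degree one with respect to the ample Cartier divisor $-K_X$. So $u+1$ has a simple zero along $C$. In particular, $u$ is not a square.

Differentiating \eqref{ratio} gives $du\wedge df_1=0$, and hence $du\wedge df_2=0$. Elements with linearly dependent differentials are $p$-dependent \cite[Theorem 26.5]{Mat}, so $f_i\in k(Y)^2+k(Y)^2u$. Since $df_i\neq0$, we may divide $f_i$ by a square and assume that $f_i=g_i^2+u$. Now \eqref{ratio} reads $g_1^2+u=u(g_2^2+u)$, that is,
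\[(g_1+u)^2=u(g_2+1)^2.\]
As $u$ is not a square, we get $g_2=1$. Then $df_2/f_2=d(u+1)/(u+1)$ has a pole along the non-exceptional curve $C$, a contradiction.
\end{proof}

\begin{rem}
If $X$ has a smooth anti-canonical member $C$, then $\mathrm{Ob}(X)=0$ and the conormal sequence give injections
\[H^0(Y,\Omega_Y(\log E))\hookrightarrow H^0(C,\Omega_Y|_C)\hookrightarrow H^0(C,\Omega_C),\]
so $\tau_p\leq1$. By Lemma \ref{tau}, (NB) is therefore automatic for the types $2D_4$, $4A_1+D_4$ and $8A_1$ when $p=2$. So Theorem \ref{B} (3) classifies all surfaces of these types in characteristic two.
\end{rem}

For the converse of Proposition \ref{sufficient}, we bound the torsion in characteristic zero. There a general anti-canonical member is smooth, by Bertini's theorem and the comment after Lemma \ref{basic}.

\begin{lem}\label{inject}
Let $X'$ be a Du Val del Pezzo surface over an algebraically closed field of characteristic zero, and let $C\in|-K_{X'}|$ be smooth. Then restriction embeds $\Cl(X')[\ell]$ in $\Pic^0(C)[\ell]\cong(\Z/\ell\Z)^2$ for every prime $\ell$.
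\end{lem}

\begin{proof}
Restriction is defined because $C$ lies in the smooth locus. A class $D$ of order $\ell$ defines a cyclic cover $\Spec\bigoplus_{i=0}^{\ell-1}\sO_{X'}(iD)\to X'$. It is a connected normal projective surface, \'etale over the smooth locus of $X'$. The preimage of $C$ is ample, hence connected. If $D|_C$ were trivial, this preimage would be a disjoint union of $\ell$ copies of $C$.
\end{proof}

\begin{prop}\label{necessary}
If $X$ is log liftable, then $\tau_2\leq2$. If moreover $p$ is odd, then $\tau_p\leq1$.
\end{prop}

\begin{proof}
Take $X'$ as in Proposition \ref{generic}. Since $F$ is infinite, there is a smooth anti-canonical member $C$ defined over $F$. Its Jacobian $J$ is an elliptic curve over $F$. By Proposition \ref{generic} (2) and Lemma \ref{inject}, $\Cl(X)[\ell]$ embeds in $J(F)[\ell]$. Hence $\tau_\ell\leq2$ for all $\ell$.

If $\tau_p=2$, then all $p$-torsion points of $J$ are rational, and the Weil pairing puts a primitive $p$-th root of unity in $F$ \cite[III, Corollary 8.1.1]{Sil}. For odd $p$ this is impossible, because $p$ is a uniformizer of $W(k)$.
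\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm} (1) and (2)]
(1): The four listed pairs satisfy (NL) by Lemma \ref{tau} (2) and Proposition \ref{necessary}. Conversely, a surface satisfying (NL) appears in Table \ref{tab} by Theorems \ref{A} (1) and \ref{B}. By Proposition \ref{sufficient} and Lemma \ref{tau} (1), $\disc R$ is divisible by $2^6$ if $p=2$ and by $3^4$ if $p=3$. The discriminants of $A_1$, $A_2$, $D_n$, $E_6$, $E_7$, $E_8$ are $2,3,4,3,2,1$, so only the four listed pairs remain.

(2): By Lemmas \ref{tau} (2) and \ref{inject}, the types $7A_1$, $8A_1$ and $4A_1+D_4$ do not occur over $\C$. In view of (1) and Theorem \ref{A} (2), it suffices to exhibit a complex surface of type $4A_2$ with degree and Picard rank one.

We use the classical quotient $\PP^2_\C/G$, where $G\cong(\Z/3\Z)^2$ is generated by the cyclic permutation of the coordinates and by $\operatorname{diag}(1,\zeta,\zeta^2)$, with $\zeta$ a primitive cube root of unity. Each of the four subgroups of order three has exactly three fixed points, with tangent weights $(\zeta,\zeta^2)$, and $G$ has no fixed point. These twelve points form four orbits, so the quotient has type $4A_2$. The quotient map is \'etale in codimension one. Hence $\PP^2_\C/G$ is a Du Val del Pezzo surface of degree $9/9=1$ and Picard rank one.
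\end{proof}

\section{Kodaira type vanishing theorem}\label{sec:KV}

In this section we determine the surfaces satisfying (NK). For a $\Z$-divisor $A$ on $X$ and $M=\lceil\pi^*A\rceil$, we have $\pi_*\sO_Y(-M)=\sO_X(-A)$. The Leray spectral sequence gives an exact sequence
\begin{equation}\label{leray}
0\to H^1(X,\sO_X(-A))\to H^1(Y,\sO_Y(-M))\to H^0(X,R^1\pi_*\sO_Y(-M)).
\end{equation}

\begin{lem}\label{ram}
If $A$ is ample and effective, then $H^1(X,\sO_X(-A))=0$.
\end{lem}

\begin{proof}
Put $P=\pi^*A$. We first recall that $P_1\cdot P_2>0$ whenever $P=P_1+P_2$ with non-zero effective $\Q$-divisors $P_i$. Indeed, write $P_1=aP+N$ with $N\cdot P=0$. Then $0\leq a\leq1$ since $P$ is nef, and $P_1\cdot P_2=a(1-a)P^2-N^2$. By the Hodge index theorem this is positive, unless $N$ is numerically trivial and $a\in\{0,1\}$. In that case one of the $P_i$ would be numerically trivial, which is absurd.

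Now let $D$ be a $\Z$-divisor with $0<D<M$. Let $P_1$ be the coefficientwise minimum of $P$ and $D$, and put $P_2=P-P_1$. Then $P_1\neq0$, the support of $P_2$ is that of $M-D$, and $D-P_1$ is effective with no component in common with $P_2$. So $D\cdot P_2\geq P_1\cdot P_2>0$, and some component $\Gamma$ of $M-D$ has $D\cdot\Gamma>0$. The sequence
\[0\to\sO_\Gamma(-D)\to\sO_{D+\Gamma}\to\sO_D\to0\]
gives $h^0(\sO_{D+\Gamma})\leq h^0(\sO_D)$. Starting from a prime component of $M$ and repeating this step, we obtain $h^0(\sO_M)=1$. Since $H^1(\sO_Y)=0$, it follows that $H^1(Y,\sO_Y(-M))=0$, and we conclude by \eqref{leray}.
\end{proof}

\begin{lem}\label{eff}
If $\Dyn(X)$ is neither $7A_1$ nor $8A_1$, then every ample $\Z$-divisor $A$ on $X$ is linearly equivalent to an effective divisor.
\end{lem}

\begin{proof}
Let $\delta$ be the square of the covering radius of $R$, so that every element of $R\otimes\Q$ is congruent modulo $R$ to some $\Delta$ with $-\Delta^2\leq\delta$. It is additive over orthogonal summands, and its values are as follows \cite[Chapter 4]{CS}:
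\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
&A_n&D_n&E_6&E_7&E_8\\ \hline
\delta&\lfloor(n+1)^2/4\rfloor/(n+1)&n/4&4/3&3/2&1
\end{array}
\]
Thus $A_1$ contributes $1/2$, and any other summand contributes at most one third of its rank.

We claim that $\delta\leq3$. If $R$ has $a\leq2$ summands $A_1$, then $\delta\leq a/2+(8-a)/3\leq3$. Suppose that it has at least three. The roots of $E_8$ orthogonal to one, two and three mutually orthogonal roots form systems of type $E_7$, $D_6$ and $A_1+D_4$ respectively. So the root system of $R$ lies in $4A_1+D_4$. Its part inside $D_4$ is $A_2$, $A_3$, $D_4$, or a sum of copies of $A_1$. In the first three cases, $\delta\leq4/2+1=3$. In the last case $R=rA_1$, where $r\leq6$ by assumption. This proves the claim.

We can therefore choose a $\Z$-divisor $L=\pi^*A+\Delta$ on $Y$ with $\Delta$ exceptional and $\Delta^2\geq-3$. Note that $-K_Y\cdot L=-K_X\cdot A$ is a positive integer. Since $K_Y-L$ has negative degree on the nef divisor $-K_Y$, we have $H^2(Y,L)=0$. The Riemann--Roch theorem gives
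\[h^0(Y,L)\geq1+\tfrac12(A^2+\Delta^2-K_X\cdot A)\geq\tfrac12A^2>0.\]
Pushing forward a member of $|L|$ proves the lemma.
\end{proof}

\begin{prop}\label{fail}
If $\Dyn(X)$ is $7A_1$ or $8A_1$, then $p=2$ and $X$ satisfies \textup{(NL)} and \textup{(NK)}.
\end{prop}

\begin{proof}
By Lemma \ref{tau} (2) and Proposition \ref{necessary}, $X$ satisfies (NL), and hence (NB). Theorem \ref{B} gives $p=2$, $\rho(X)=1$, and $(d,r)=(2,7)$ or $(1,8)$.

We claim that every linear relation among $K_Y,E_1,\dots,E_r$ in $\Pic(Y)\otimes\FF_2$ has an even number of terms. Indeed, suppose that $\epsilon K_Y+\sum_{i\in I}E_i$ is divisible by two, where $\epsilon\in\{0,1\}$. Then its square $\epsilon d-2|I|$ is divisible by four. So either $\epsilon=0$ and $|I|$ is even, or $\epsilon=1$, $d=2$ and $|I|$ is odd.

Hence some linear form on $\Pic(Y)\otimes\FF_2$ takes the value $1$ on all these classes. By unimodularity, there is a divisor $L$ for which $K_Y\cdot L$ and all $E_i\cdot L$ are odd. Adding multiples of $K_Y$ and of the $E_i$, we may assume that all these numbers equal $-1$.

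Put $A=\pi_*L$. It is numerically equivalent to $-\frac1dK_X$, hence ample, and $L=\pi^*A+\frac12E=\lceil\pi^*A\rceil$. In both cases $L^2=1/d-r/2=-3$, so
\[\chi(Y,\sO_Y(-L))=1+\tfrac12(L^2+K_Y\cdot L)=-1.\]
Thus $H^1(Y,\sO_Y(-L))\neq0$. On the other hand, $-L-nE$ has degree $1+2n$ on each $E_i$ for $n\geq0$, so $R^1\pi_*\sO_Y(-L)=0$ by the theorem on formal functions. Now \eqref{leray} gives $H^1(X,\sO_X(-A))\neq0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} (3) and \ref{Cthm} (3)]
By Lemmas \ref{ram} and \ref{eff}, a surface satisfying (NK) has type $7A_1$ or $8A_1$. Both assertions now follow from Proposition \ref{fail}.
\end{proof}

\end{document}
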